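\documentclass[12pt,onecolumn,final]{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\begin{document}
\title{An Elementary Derivation of the Large-System Secrecy Sum-Rate of Regularized Channel Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short and self-contained proof of the theorem of Geraci, Couillet, Yuan, Debbah and Collings on the secrecy sum-rate of regularized channel inversion (RCI) in large MISO broadcast channels. We show that, in a basis where the channel is bidiagonal, the beam of each user is asymptotically a geometric sequence. The signal and leakage powers then follow by summing a geometric series. The only probability estimate needed is a Chernoff bound for the length of a Gaussian vector. The convergence is almost sure, and it is uniform over all real regularization parameters for which the precoder exists, including the interval that the original theorem excludes. We also correct a sign in the original formula on a half-line of negative parameters.
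\end{abstract}

\section{Introduction}

When a base station serves several users at once, each of them overhears the signals meant for the others. Physical layer security \cite{Wyner75} seeks to keep the messages confidential by means of the channel itself. In the multiple-input single-output (MISO) broadcast channel, a practical way of doing so is regularized channel inversion (RCI) \cite{Peel05}, a linear precoder whose parameter $\xi$ trades useful signal against leakage.

The performance of RCI has been widely studied for $M$ antennas and $K=\beta M$ users as $M\to\infty$. Rates without secrecy were obtained in \cite{Nguyen09,Wagner12}, and the secrecy sum-rate for $\beta=1$ in \cite{Geraci12}. Geraci, Couillet, Yuan, Debbah and Collings \cite[Theorem~1]{Geraci13} gave a deterministic equivalent for every $\beta$. Their statement is uniform in $\xi$, and it allows $-\xi$ to come within order $M^{-1/2+\epsilon}$ of the limiting spectrum of the channel. The derivations known to us remove one user from the channel matrix, show that certain quadratic forms in the resolvent concentrate, and evaluate their limits with Stieltjes transforms.

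Gaussian matrices can also be studied through their bidiagonal form. Silverstein \cite{Silverstein85} used it to locate the smallest Wishart eigenvalue, and Dumitriu and Edelman \cite{Dumitriu02} extended it to general Laguerre ensembles. Lemma~\ref{lem:bidiag} below is a variant of their arguments. The works closest to ours in method are those of Trinh \cite{Trinh16}, who deduces limits of spectral measures from the limits of the matrix entries, and of Deift and Trogdon \cite{Deift19}, who analyze conjugate gradients with the same model. Householder transformations were applied to quantized precoding in \cite{Wu23}. We also use two classical facts about tridiagonal matrices with constant entries \cite{Teschl00}: the decaying solutions of the eigenvalue recurrence are geometric outside the spectrum, and are zero inside it. All that we need from these sources is proved here.

In this paper, we apply the bidiagonal form directly to the beams of the precoder. We make the following contributions.
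\begin{itemize}
\item We prove the deterministic equivalent of \cite{Geraci13} without the Mar\v{c}enko--Pastur law, Stieltjes transforms, or any other limit theorem for random matrices.
\item We remove the restriction on $\xi$. When $-\xi$ approaches or enters the limiting spectrum, the secrecy sum-rate per antenna tends to zero.
\item We correct the sign of a square root in \cite{Geraci13} for $\xi<-(1+\sqrt\beta)^2$, and we determine exactly when this sign affects the rate.
\end{itemize}

Section~II recalls the model. Section~III states the theorem, recovers the formula of \cite{Geraci13}, and compares the two proofs. Conclusions are drawn in Section~IV, and the theorem is proved in Appendix~A.

We write $\mathbf{e}_j$ for the $j$-th standard basis vector of the appropriate dimension, $\|\cdot\|$ for the Euclidean or operator norm, $(\cdot)^H$ for the conjugate transpose, and $[x]^+$ for $\max(x,0)$.

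\section{System Model}

This section describes the setting of \cite{Geraci13} and expresses the rate through two numbers per user.

\subsection{Channel and RCI Precoder}

A base station with $M$ antennas serves $K=\beta M$ single-antenna users at signal-to-noise ratio $\rho$. The $K\times M$ channel matrix $\mathbf{H}$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries. Its $k$-th row is $\mathbf{h}_k^H$, and the other rows form $\mathbf{H}_k$. Almost surely, $\mathbf{H}$ has rank $n=\min(K,M)$. The RCI precoder is
\begin{equation}
\mathbf{W}=[\mathbf{w}_1,\ldots,\mathbf{w}_K]
=\frac{1}{\sqrt\gamma}\mathbf{H}^H(\mathbf{H}\mathbf{H}^H+M\xi\mathbf{I})^{-1}
=\frac{1}{\sqrt\gamma}(\mathbf{H}^H\mathbf{H}+M\xi\mathbf{I})^{-1}\mathbf{H}^H,
\label{eqn:W}
\end{equation}
where $\gamma>0$ is fixed by the power constraint
\begin{equation}
\sum_{k=1}^K\|\mathbf{w}_k\|^2=1.
\label{eqn:power}
\end{equation}
At $\xi=0$ one uses the expression in (\ref{eqn:W}) that inverts an $n\times n$ matrix. Thus $\mathbf{W}$ is defined, and continuous in $\xi$, on the set
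\begin{equation*}
\mathcal{A}_M=\left\{\xi\in\mathbb{R}:\ -\xi\text{ is not a positive eigenvalue of }\tfrac1M\mathbf{H}\mathbf{H}^H\right\}.
\end{equation*}

\subsection{Secrecy Sum-Rate}

The signal power and the leakage power of message $k$ are $S_k=|\mathbf{h}_k^H\mathbf{w}_k|^2$ and $L_k=\|\mathbf{H}_k\mathbf{w}_k\|^2$. Since $\mathbf{H}\mathbf{W}$ is Hermitian, the interference $\sum_{j\ne k}|\mathbf{h}_k^H\mathbf{w}_j|^2$ at user $k$ also equals $L_k$. The secrecy sum-rate of \cite{Geraci12,Geraci13} is therefore
\begin{equation}
R_s(\xi)=\sum_{k=1}^K f(S_k,L_k),\qquad
f(S,L)=\left[\log_2\Big(1+\frac{\rho S}{1+\rho L}\Big)-\log_2(1+\rho L)\right]^+.
\label{eqn:Rs}
\end{equation}
For $S,L\ge0$, the function $f$ is continuous and satisfies
\begin{equation}
0\le f(S,L)\le \rho S/\ln 2.
\label{eqn:fbound}
\end{equation}

\section{Large System Analysis}

We now let $M\to\infty$ with $\beta$ and $\rho$ fixed. We first state the result in the variable that arises in the proof, and then convert it to the form given in \cite{Geraci13}.

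\subsection{Deterministic Equivalent for All Regularization Parameters}

For constants $C>0$ and $\epsilon>0$, let
\begin{equation*}
\mathcal{I}=\left[-(1+\sqrt\beta)^2,\,-(1-\sqrt\beta)^2\right],\qquad
\mathcal{D}_M=\left\{\xi\in\mathbb{R}:\ \mathrm{dist}(\xi,\mathcal{I})>CM^{-\frac12+\epsilon}\right\}.
\end{equation*}
The set $\mathcal{D}_M$ is the one considered in \cite{Geraci13}. Let $q=q(\xi)$ be a root, with $|q|\le1$, of
\begin{equation}
\sqrt\beta\,(q+q^{-1})+1+\beta+\xi=0.
\label{eqn:q}
\end{equation}
The two roots are reciprocal. If $\xi\in\mathcal{I}$, both have modulus one. Otherwise $q$ is real and $0<|q|<1$. In both cases,
\begin{equation}
\mathrm{dist}(\xi,\mathcal{I})=\left[|1+\beta+\xi|-2\sqrt\beta\right]^+=\sqrt\beta\,\frac{(1-|q|)^2}{|q|}.
\label{eqn:dist}
\end{equation}

\begin{Theorem}\label{thm:main}
For $\rho>0$ and $\beta>0$, define $R_s^\circ(\xi)=0$ for $\xi\in\mathcal{I}$, and
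\begin{equation}
R_s^\circ(\xi)=K\,f\!\left(\frac{1-q^2}{\beta},\ \frac{(\sqrt\beta+q)^2}{\beta}\right)\quad\text{for }\xi\notin\mathcal{I}.
\label{eqn:Rcirc}
\end{equation}
Then, almost surely, $\mathcal{D}_M\subset\mathcal{A}_M$ for all large $M$, and
\begin{equation}
\sup_{\xi\in\mathcal{A}_M}\ \frac1M\left|R_s(\xi)-R_s^\circ(\xi)\right|\longrightarrow0.
\label{eqn:main}
\end{equation}
\end{Theorem}
\begin{IEEEproof}
See Appendix~A.
\end{IEEEproof}

\subsection{Closed Form of the Secrecy Sum-Rate}

The next statement is \cite[Theorem~1]{Geraci13}, with the two corrections explained in Remark~\ref{rem:sign}.

\begin{Corollary}\label{cor:g}
Almost surely, $\sup_{\xi\in\mathcal{D}_M}\frac1M|R_s(\xi)-R_s^\circ(\xi)|\to0$. For $\xi\notin\mathcal{I}\cup\{0\}$,
\begin{equation}
R_s^\circ(\xi)=K\left[\log_2\frac{1+g\,\frac{\rho+\frac{\rho\xi}{\beta}(1+g)^2}{\rho+(1+g)^2}}{1+\frac{\rho}{(1+g)^2}}\right]^+,
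\label{eqn:Rg}
\end{equation}
where, with $\sigma=\mathrm{sgn}(\xi)\,\mathrm{sgn}(1+\beta+\xi)$,
\begin{equation}
g=\frac12\left[\sigma\sqrt{\frac{(1-\beta)^2}{\xi^2}+\frac{2(1+\beta)}{\xi}+1}+\frac{1-\beta}{\xi}-1\right].
\label{eqn:g}
\end{equation}
Moreover,
\begin{equation}
R_s^\circ(0)=\lim_{\xi\to0}R_s^\circ(\xi)=
\begin{cases}
K\log_2\left[1+\frac{(1-\beta)\rho}{\beta}\right]&\text{for }\beta\le1,\\[1ex]
K\left[\log_2\frac{\beta^3[\beta+\rho(\beta-1)]}{[\beta^2+\rho(\beta-1)^2]^2}\right]^+&\text{for }\beta>1.
\end{cases}
\label{eqn:R0}
\end{equation}
\end{Corollary}
\begin{IEEEproof}
The convergence is contained in Theorem~\ref{thm:main}. Equation (\ref{eqn:q}) factors as $-\xi q=(1+\sqrt\beta q)(\sqrt\beta+q)$. For $\xi\notin\mathcal{I}\cup\{0\}$ we may therefore set
\begin{equation*}
g=\frac{1+\sqrt\beta q}{\xi}=\frac{-q}{\sqrt\beta+q}.
\end{equation*}
Substituting the root $2\sqrt\beta q=-(1+\beta+\xi)+\mathrm{sgn}(1+\beta+\xi)\sqrt{(1+\beta+\xi)^2-4\beta}$ gives (\ref{eqn:g}). Since $1+g=\sqrt\beta/(\sqrt\beta+q)$, we have
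\begin{equation}
\frac{g}{(1+g)^2}+\frac{\xi g}{\beta}=\frac{1-q^2}{\beta},\qquad
\frac{1}{(1+g)^2}=\frac{(\sqrt\beta+q)^2}{\beta},
\label{eqn:dictionary}
\end{equation}
which turns (\ref{eqn:Rcirc}) into (\ref{eqn:Rg}). The function $R_s^\circ$ is continuous outside $\mathcal{I}$, and by (\ref{eqn:fbound}) and (\ref{eqn:dist}) it tends to zero at the endpoints of $\mathcal{I}$. It is thus continuous on $\mathbb{R}$, and $q(0)=-\min(\sqrt\beta,1/\sqrt\beta)$ yields (\ref{eqn:R0}).
\end{IEEEproof}

We note that $-q/\sqrt\beta=g/(1+g)$, a quantity also used to parametrize the precoder in \cite{CE24}.

\begin{Remark}\label{rem:sign}
The statement printed in \cite{Geraci13} differs from Corollary~\ref{cor:g} in two places. (i) It has the per-antenna prefactor $\beta$ instead of $K$ in (\ref{eqn:R0}). (ii) It has $\sigma=\mathrm{sgn}(\xi)$, which agrees with our sign to the right of $\mathcal{I}$ but not to the left. The proof in \cite{Geraci13} calls for the branch that is a Stieltjes transform. This is the branch (\ref{eqn:g}), which vanishes as $\xi\to-\infty$, whereas the printed one tends to $-1$.

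The effect of (ii) is as follows. To the left of $\mathcal{I}$ we have $0<q<1$, and the printed sign replaces $q$ by $1/q$ in (\ref{eqn:dictionary}). This makes the signal term negative and the rate zero. On the other hand, $f(S,L)>0$ if and only if $S>L(1+\rho L)$. On this half-line the arguments in (\ref{eqn:Rcirc}) satisfy $S<1/\beta$ and $L>1$, and they tend to the matched-filter values $1/\beta$ and $1$ as $\xi\to-\infty$. Hence the theorem holds with the printed sign when $\beta(1+\rho)\ge1$, and it requires the correction when $\beta(1+\rho)<1$.
\end{Remark}

\subsection{Comparison with the Earlier Proof}

The proof in \cite{Geraci13} finds separate limits for $\gamma$ and for two quadratic forms per user. It draws on the Bai--Silverstein inequality for the resolvent and its square, a result on the location of the eigenvalues, and the convergence of the Stieltjes transform and its derivative. A further argument is needed near $\xi=0$ when $\beta>1$. Uniformity on $\mathcal{D}_M$ is delicate by this route, because the limits of $\gamma$ and of one of the quadratic forms diverge at the endpoints of $\mathcal{I}$.

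Three observations remove these steps. First, the bidiagonal form does not depend on $\xi$, so one event of probability one serves for all $\xi$. Second, $\gamma$ is common to all beams and is eliminated by (\ref{eqn:power}), so it is never estimated. Third, near $\mathcal{I}$ it suffices by (\ref{eqn:fbound}) to show that the average signal power vanishes, and this requires no bound on the resolvent.

\section{Conclusion}

We derived the large-system secrecy sum-rate of RCI precoding from the shape of its beams in the bidiagonal basis. Away from $\mathcal{I}$, each beam is asymptotically proportional to $(1,q,q^2,\ldots)$. Near $\mathcal{I}$ and inside it, the share of the beam's power in the first coordinate, which is the only one that the intended user receives, tends to zero. The argument relies on the i.i.d.\ Gaussian model of \cite{Geraci13}, and it does not address correlated channels.

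\appendices
\section{Proof of Theorem~\ref{thm:main}}

\subsection{Bidiagonal Form of the Channel}

Probability enters only through the following lemma. Let $\delta_M=3\sqrt{(\ln M)/M}$.

\begin{Lemma}\label{lem:bidiag}
Almost surely, for all large $M$ and every user $k$, there is a factorization $\mathbf{H}=\sqrt M\,\mathbf{U}\mathbf{B}\mathbf{V}^H$ with the following properties. The matrix $\mathbf{U}$ is unitary with $\mathbf{U}\mathbf{e}_1=\mathbf{e}_k$, and $\mathbf{V}$ has $n$ orthonormal columns. The $j$-th column of the real $K\times n$ matrix $\mathbf{B}$ is $a_j\mathbf{e}_j+b_j\mathbf{e}_{j+1}$, where $b_n=0$ if $n=K$, and
\begin{equation}
\left|a_j-\sqrt{1-j/M}\right|\le\delta_M,\qquad
\left|b_j-\sqrt{\beta-j/M}\right|\le\delta_M,\qquad 1\le j\le n.
\label{eqn:entries}
\end{equation}
Furthermore, every unit vector $\mathbf{x}\in\mathbb{R}^n$ satisfies
\begin{equation}
|1-\sqrt\beta|-2\delta_M\le\|\mathbf{B}\mathbf{x}\|\le1+\sqrt\beta+2\delta_M.
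\label{eqn:sv}
\end{equation}
\end{Lemma}
\begin{IEEEproof}
Move row $k$ of $\mathbf{H}$ to the top. Apply a unitary matrix on the right, depending only on this row, that turns it into $(\|\mathbf{h}_k\|,0,\ldots,0)$. Then apply a unitary matrix on the left to the remaining rows, depending only on their first column, that turns this column into a nonnegative multiple of $\mathbf{e}_1$. By unitary invariance of the Gaussian law, the lower right $(K-1)\times(M-1)$ block again has i.i.d.\ $\mathcal{CN}(0,1)$ entries. Repeat both operations on this block, which leaves the first row and column unchanged. After $n$ rounds, discard the $M-n$ zero columns. The top row is never mixed with the others, so $\mathbf{U}\mathbf{e}_1=\mathbf{e}_k$. The numbers $\sqrt Ma_j$ and $\sqrt Mb_j$ are the lengths of standard complex Gaussian vectors of dimensions $M-j+1$ and $K-j$.

The length $\chi$ of such a vector in dimension $m$ satisfies $\mathrm{E}[e^{s\chi^2}]=(1-s)^{-m}$ for $s<1$. Markov's inequality with $s=1-x^{-2}$ bounds $\Pr(\chi\ge x\sqrt m)$ for $x>1$, and $\Pr(\chi\le x\sqrt m)$ for $0<x<1$, by $(x^2e^{1-x^2})^m\le e^{-m(x-1)^2}$. Hence
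\begin{equation*}
\Pr\left(|\chi-\sqrt m|>2\sqrt{\ln M}\right)\le2M^{-4}.
\end{equation*}
There are at most $2\beta M^2$ such lengths over all users. The union bound and the Borel--Cantelli lemma give (\ref{eqn:entries}), since $\sqrt{M-j+1}-\sqrt{M-j}\le1$.

Finally, $\mathbf{B}\mathbf{x}$ is the sum of $\sum_ja_jx_j\mathbf{e}_j$ and $\sum_jb_jx_j\mathbf{e}_{j+1}$. By (\ref{eqn:entries}), the norms of these vectors are within $\delta_M$ of $\sqrt{1-t}$ and $\sqrt{\beta-t}$, where $t=\sum_jjx_j^2/M$. The sum of these two numbers is at most $1+\sqrt\beta$. Their squares differ by $|1-\beta|$, so the numbers differ by at least $|1-\sqrt\beta|$. The triangle inequality gives (\ref{eqn:sv}).
\end{IEEEproof}

From now on we fix a sequence of channels for which Lemma~\ref{lem:bidiag} holds, and we omit the dependence of the factorization on $k$ from the notation. Let $\mathbf{J}=\mathbf{B}^T\mathbf{B}$. Its eigenvalues are the $n$ positive eigenvalues of $\frac1M\mathbf{H}\mathbf{H}^H$, and by (\ref{eqn:sv}) they lie within $O(\delta_M)$ of $-\mathcal{I}$. Since $\delta_M=o(M^{-1/2+\epsilon})$, this proves that $\mathcal{D}_M\subset\mathcal{A}_M$ for large $M$.

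The matrix $\mathbf{J}$ is tridiagonal and bounded in norm. By (\ref{eqn:entries}), for each fixed $j$ and uniformly in $k$,
\begin{equation}
a_j\to1,\quad b_j\to\sqrt\beta,\quad
J_{j,j}=a_j^2+b_j^2\to1+\beta,\quad J_{j,j+1}=a_{j+1}b_j\to\sqrt\beta.
\label{eqn:limits}
\end{equation}
We have $\mathbf{H}^H\mathbf{e}_k=\sqrt Ma_1\mathbf{V}\mathbf{e}_1$ and $\mathbf{H}^H\mathbf{H}\mathbf{V}=M\mathbf{V}\mathbf{J}$. For all $\xi\in\mathcal{A}_M$ (by continuity if $\xi=0$), (\ref{eqn:W}) therefore gives
\begin{equation}
\mathbf{w}_k=\mathbf{V}\mathbf{z},\qquad
\mathbf{z}=\frac{a_1}{\sqrt{M\gamma}}\,(\mathbf{J}+\xi\mathbf{I})^{-1}\mathbf{e}_1.
\label{eqn:z}
\end{equation}
Since $\mathbf{H}\mathbf{w}_k=\sqrt M\,\mathbf{U}\mathbf{B}\mathbf{z}$ and $\mathbf{U}\mathbf{e}_1=\mathbf{e}_k$, it follows that
\begin{equation}
\|\mathbf{w}_k\|=\|\mathbf{z}\|,\qquad S_k=Ma_1^2z_1^2,\qquad
L_k=M\sum_{j=1}^n(b_jz_j+a_{j+1}z_{j+1})^2,
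\label{eqn:SL}
\end{equation}
with the convention $a_{n+1}=z_{n+1}=0$.

Suppose that (\ref{eqn:main}) fails. Then, along a subsequence, there are $\xi=\xi_M\in\mathcal{A}_M$ for which $\frac1M|R_s(\xi)-R_s^\circ(\xi)|$ stays bounded away from zero. Passing to a further subsequence, we may assume that $q=q(\xi_M)$ converges to some $q_*$ in the closed unit disc. We obtain a contradiction both for $|q_*|<1$ and for $|q_*|=1$. The first case includes $|\xi_M|\to\infty$, for which $q_*=0$.

\subsection{The Case $|q_*|<1$}

By (\ref{eqn:dist}), $\xi$ stays away from $\mathcal{I}$ for large $M$. Hence $q$ is real and $\|(\mathbf{J}+\xi\mathbf{I})^{-1}\|$ is bounded. Let $\mathbf{y}=(1,q,\ldots,q^{n-1})^T$, and let $\mathbf{T}$ be the $n\times n$ tridiagonal matrix with $1+\beta$ on the diagonal and $\sqrt\beta$ next to it. By (\ref{eqn:q}), $(\mathbf{T}+\xi\mathbf{I})\mathbf{y}=-\sqrt\beta(q^{-1}\mathbf{e}_1+q^n\mathbf{e}_n)$. Therefore
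\begin{equation*}
\left\|(\mathbf{J}+\xi\mathbf{I})\mathbf{y}+\frac{\sqrt\beta}{q}\mathbf{e}_1\right\|
\le\sqrt\beta\,|q|^n+\sum_{j=1}^n|q|^{j-1}\max_k\|(\mathbf{J}-\mathbf{T})\mathbf{e}_j\|\longrightarrow0,
\end{equation*}
by (\ref{eqn:limits}) and dominated convergence. Applying $(\mathbf{J}+\xi\mathbf{I})^{-1}$ to the vector on the left, and using (\ref{eqn:z}) and $a_1\to1$, we find
\begin{equation*}
\mathbf{z}=c\,(\mathbf{y}+\mathbf{r}),\qquad \max_k\|\mathbf{r}\|\to0,
\end{equation*}
where $c=-q/\sqrt{\beta M\gamma}$ is the same for all users. As $\|\mathbf{y}\|^2\to1/(1-q_*^2)$, the power constraint (\ref{eqn:power}) forces $Kc^2\to1-q_*^2$. Substituting in (\ref{eqn:SL}) and using dominated convergence again, we obtain, uniformly in $k$,
\begin{equation*}
S_k\to\frac{1-q_*^2}{\beta},\qquad
L_k\to\frac{1-q_*^2}{\beta}\sum_{j\ge1}(\sqrt\beta+q_*)^2q_*^{2j-2}=\frac{(\sqrt\beta+q_*)^2}{\beta}.
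\end{equation*}
By the continuity of $f$, the quantities $R_s(\xi)/M$ and $R_s^\circ(\xi)/M$ have the same limit, a contradiction.

\subsection{The Case $|q_*|=1$}

Let $\mathbf{u}=\mathbf{z}/\|\mathbf{z}\|$, so that $S_k=Ma_1^2u_1^2\|\mathbf{w}_k\|^2$. By (\ref{eqn:power}) and (\ref{eqn:fbound}),
\begin{equation}
0\le\frac{R_s(\xi)}{M}\le\frac{\rho}{\ln2}\max_k\,a_1^2u_1^2,\qquad
0\le\frac{R_s^\circ(\xi)}{M}\le\frac{\rho}{\ln2}\,(1-|q|^2).
\label{eqn:small}
\end{equation}
For each $M$, consider the user for which $a_1^2u_1^2$ is largest. By a diagonal argument, we may assume that each coordinate $u_j$ of this user converges to some $v_j$. Then $\sum_jv_j^2\le1$, so $v_j\to0$ as $j\to\infty$.

By (\ref{eqn:z}), all entries of $(\mathbf{J}+\xi\mathbf{I})\mathbf{u}$ except the first vanish. In the limit, (\ref{eqn:q}) and (\ref{eqn:limits}) give $v_{j-1}-(q_*+q_*^{-1})v_j+v_{j+1}=0$, that is,
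\begin{equation*}
v_{j+1}-q_*v_j=q_*^{-1}(v_j-q_*v_{j-1}),\qquad j\ge2.
\end{equation*}
The sequence $|v_{j+1}-q_*v_j|$, $j\ge1$, is thus constant. It tends to zero, so it is zero. In turn $|v_j|$ is constant and tends to zero, so $v_1=0$. Both upper bounds in (\ref{eqn:small}) therefore tend to zero. This is again a contradiction, and Theorem~\ref{thm:main} is proved. \hfill$\blacksquare$

\end{document}
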